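\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\usepackage{cite}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hfill$\Box$\par}
\numberwithin{equation}{section}
\def\per{\mathop{\rm per}\nolimits}
\def\rank{\mathop{\rm rank}\nolimits}
\def\sdim{\mathop{\rm sdim}\nolimits}
\def\gl{\mathfrak{gl}}
\def\db{\overline{d}}

\begin{document}
\begin{center}
{\Large \bf Clebsch-Gordan Series for Covariant Representations and
Permanental Dominance of Immanants\\[1mm] up to Order 43 or Rank 10}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\addtolength{\parskip}{2mm}

\begin{abstract}
A normalized immanant of a positive semidefinite matrix is bounded, under explicit conditions, by a convex combination of
immanants with fewer rows. The bound comes from comparing one sum over a Clebsch-Gordan series at two
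superdimensions, those belonging to $\gl(0|p)$ and to $\gl(h|0)$.
As a consequence, Lieb's permanental dominance conjecture is proved for all immanants of order at most~43; the previous bound was~15.
In every order it is proved for all matrices of rank at most~10, for all partitions with at most seven parts greater than~2,
and for all partitions whose first part is at least six times the number of parts.
The conjecture for arbitrary immanants is not settled here.
\end{abstract}

\section{Introduction} \label{sec:intro}

Immanants interpolate between the determinant and the permanent, just as general permutation symmetries
interpolate between fermions and bosons.
For a partition $\lambda$ of $n$, let $\chi^\lambda$ be the irreducible character of the symmetric group $S_n$ and
$f^\lambda$ its degree. The normalized immanant of an $n\times n$ matrix $A=(a_{ij})$ is
\begin{equation}
\db_\lambda(A)=\frac{1}{f^\lambda}\sum_{\sigma\in S_n}\chi^\lambda(\sigma)\prod_{i=1}^n a_{i,\sigma(i)} .
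\end{equation}
In 1918 Schur~\cite{Schur} showed that the determinant is the smallest of these functions on positive semidefinite
Hermitian matrices. In 1966 Lieb~\cite{Lieb} conjectured that the permanent is the largest:
\begin{equation}
\db_\lambda(A)\leq \per A \qquad \hbox{for all positive semidefinite } A. \label{PD}
\end{equation}
Lieb formulated this for the characters of all subgroups of $S_n$. We consider only $S_n$ itself, the case
studied in most of the literature (see the survey~\cite{Wanless}).
A stronger conjecture of Soules was disproved by Shchesnovich~\cite{Shch}.

Partitions with two parts were treated by James and Liebeck~\cite{JL}, and hooks by Heyfron~\cite{Heyfron}.
The work of Pate~\cite{Pate97,Pate98,Pate99} established~(\ref{PD}) for all partitions
with at most three parts greater than~2, for those with four such parts of which the second and third are equal,
and hence for $n\leq 13$. Recently Li~\cite{Li} reached $n\leq 15$ by settling $(4,4,3,3)$, $(5,4,3,3)$ and $(3^5)$,
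the last one with a computer-verified combination of 125 inequalities. Li also obtained two families with four rows, and a family
in which the first row is roughly as long as all other rows together, or longer.
As far as we know, (\ref{PD}) has remained open even for general partitions with four parts, and for matrices of rank four.

Here we prove~(\ref{PD}) for all $n\leq 43$. Without restriction on $n$, we prove it for all matrices of rank at most~10,
for all partitions with at most seven parts greater than~2, and for all sufficiently wide partitions (Theorem~\ref{T-main}).
These results contain the families listed above. The proofs need no computer.
We do not obtain~(\ref{PD}) in full: the method stops at the partition $(4^{11})$, for a reason explained at the end.

The approach is loosely related to the work of Stoilova and Van der Jeugt~\cite{SV} on the covariant representations of
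the general linear Lie superalgebra. There, rows and columns of a Young diagram are treated together, as even and odd
directions. The coupling with the natural representation is multiplicity free, and its coefficients
break up into linear factors. We iterate the classical $\gl(d)$ version of this coupling $p$ times and obtain a Hermitian form $\Phi_z$ which depends on a
superdimension~$z$. For $\gl(0|p)$, that is for $z=-p$, it singles out an immanant having a row of length $p$.
For $\gl(h|0)$ it gives an average of immanants with $h$ rows. To compare the two values we couple with the dual of the natural
representation instead. This diagonalizes all the forms $\Phi_z$ at once, with eigenvalues that are again products of linear factors.

Several ingredients are known. The splitting of the tensor factors into two blocks, the positivity of
contractions between the blocks and the averaging over $S_n$ belong to Pate's method~\cite{Pate97}.
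Formula~(\ref{exp1}) below is, up to normalization, the content formula of Li~\cite{Li}.
Diagonalizing the partial transpose of an invariant operator is a standard device in entanglement theory~\cite{EW};
for related work on immanants see~\cite{HM}.
The new point is to use that $p$ vectors span at most $p$ dimensions, so that the dual series may be formed for $\gl(p)$.
The resulting tensor inequality is false without a bound on the dimension.

In section~\ref{sec:prelim} we recall the Clebsch-Gordan series that are needed and express immanants in terms of them.
The tensor inequality is derived in section~\ref{sec:tensor}. It is applied to immanants in section~\ref{sec:PD}, which
ends with some examples.

\section{Immanants and covariant tensor representations} \label{sec:prelim}

For partitions we follow~\cite{Macdonald}. The conjugate of $\lambda$ is $\lambda'$, and the box $b$ in row $a$ and column $j$
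has content $c(b)=j-a$. We write
\[
(z)_j=z(z+1)\cdots(z+j-1),\qquad [p]_j=p(p-1)\cdots(p-j+1).
\]
All Hilbert spaces are complex and finite dimensional.

Let $U$ be a Hilbert space of dimension $d$, with conjugate space $\overline U\cong U^*$. Let $E_{kl}$ be the
generators of $\gl(U)$ in an orthonormal basis, and $V_\kappa$ the simple module with highest weight $\kappa$.
A vector in a $\gl(U)$ module is said to be {\em of type $\kappa$} if it lies in the isotypic component of $V_\kappa$.
The two basic Clebsch-Gordan series are
\begin{equation}
V_\kappa\otimes U=\bigoplus_a V_{\kappa+\epsilon_a},\qquad
V_\kappa\otimes \overline U=\bigoplus_a V_{\kappa-\epsilon_a}, \label{CG}
\end{equation}
where weights that are not dominant are omitted. Thus a box $b$ is added or removed; if $\kappa_a\leq 0$,
the removed box lies in the column $\kappa_a\leq 0$. The operator $\Omega=\sum_{k,l}E_{kl}\otimes E_{lk}$
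is half a difference of quadratic Casimir operators, and it acts on the summands as follows~\cite{Green}:
\begin{equation}
\Omega=c(b)\quad\hbox{on } V_{\kappa+\epsilon_a},\qquad
\Omega=-d-c(b)\quad\hbox{on } V_{\kappa-\epsilon_a}. \label{Omega}
\end{equation}
On $U\otimes U$ and on $\overline U\otimes\overline U$ it is the flip.

For the symmetric power $S^pU\subset U^{\otimes p}$ and a partition $\kappa$, the Pieri rules give
\begin{equation}
V_\kappa\otimes S^pU=\bigoplus_\nu V_\nu,\qquad V_\kappa\otimes S^p\overline U=\bigoplus_\tau V_\tau . \label{Pieri}
\end{equation}
In the first sum $\nu/\kappa$ is a horizontal strip with $p$ boxes. In the second sum $|\tau|=|\kappa|-p$ and
$\kappa_1\geq\tau_1\geq\kappa_2\geq\cdots\geq\kappa_d\geq\tau_d$. So $\tau$ is obtained by removing the bottom boxes
from a set $J$ of columns of $\kappa$, followed by $p-|J|$ boxes of row $d$ in the columns $0,-1,-2,\ldots$.

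The first rule also holds for the covariant modules of $\gl(r|s)$, which are labeled by the partitions
with $\lambda_{r+1}\leq s$~\cite{BR,SV}. Their superdimensions depend only on $z=r-s$:
\begin{equation}
\sdim_z\lambda=\frac{f^\lambda}{|\lambda|!}\prod_{b\in\lambda}(z+c(b)). \label{sdim}
\end{equation}
For a positive integer $z=h$ this is the dimension $\dim_h\lambda$ of the $\gl(h)$ module, and it vanishes if $\lambda$ has more than
$h$ rows. For $z=-p$ it vanishes if $\lambda$ has more than $p$ columns.

Now let $A$ be positive semidefinite, so that $a_{ij}=\langle v_i,v_j\rangle$ for vectors $v_i$ in a Hilbert space $V$.
Any dimension $\dim V\geq\rank A$ is possible. By Schur-Weyl duality, the central idempotent
$P_\lambda=\frac{f^\lambda}{n!}\sum_\sigma\chi^\lambda(\sigma)\sigma$ projects $V^{\otimes n}$ onto the vectors of
type $\lambda$ for $\gl(V)$, and
\begin{equation}
\|P_\lambda(v_1\otimes\cdots\otimes v_n)\|^2=\frac{(f^\lambda)^2}{n!}\,\db_\lambda(A). \label{gram}
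\end{equation}
In particular $\db_\lambda(A)=0$ if $\lambda$ has more than $\rank A$ parts.
Writing $A[S]$ for the principal submatrix on $S\subset\{1,\ldots,n\}$, we shall use the following result of Lieb~\cite{Lieb}:

\begin{theo} \label{T-Lieb}
If $A$ is positive semidefinite, then $\per A\geq\per A[S]\,\per A[S^c]$ for every~$S$.
\end{theo}

Let $n=m+p$, let $\mu$ be a partition of $m$, and let $\nu/\mu$ be a horizontal strip with $p$ boxes.
For $w\in V^{\otimes m}$ of type $\mu$ and $F\in S^pV$, put
\begin{equation}
R_\nu(w,F)=\binom{n}{p}\frac{f^\mu}{f^\nu}\,\|P_\nu(w\otimes F)\|^2 . \label{R}
\end{equation}

\begin{prop} \label{P-average}
{\rm (a)} For $\sigma\in S_n$ let
\[
w_\sigma=P_\mu(v_{\sigma(1)}\otimes\cdots\otimes v_{\sigma(m)}),\qquad
F_\sigma=P_{(p)}(v_{\sigma(m+1)}\otimes\cdots\otimes v_{\sigma(n)}).
\]
Then
\begin{equation}
\db_\nu(A)=\frac{m!\,p!}{(f^\mu)^2}\cdot\frac1{n!}\sum_{\sigma\in S_n}R_\nu(w_\sigma,F_\sigma). \label{average}
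\end{equation}
{\rm (b)} If $u$ is a unit vector and $w\in(u^\perp)^{\otimes m}$ is of type $\mu$, then $R_\nu(w,u^{\otimes p})=\|w\|^2$.
\end{prop}

\begin{proof}
The restriction of $\chi^\nu$ to $S_m\times S_p$ contains $\chi^\mu\times 1$ exactly once. So $P_\mu\otimes P_{(p)}$ has rank
$f^\mu$ in the representation $\nu$, and the average of the conjugates of $P_\nu(P_\mu\otimes P_{(p)})$ is $(f^\mu/f^\nu)P_\nu$.
With~(\ref{gram}) this gives~(a). For $x=w\otimes u^{\otimes p}$ as in~(b), we have $\langle x,\sigma x\rangle=0$ unless
$\sigma\in S_m\times S_p$. Hence $\langle x,P_\nu x\rangle=\frac{f^\nu}{n!}\cdot\frac{m!\,p!}{f^\mu}\|x\|^2$.
\end{proof}

The factor in~(\ref{average}) does not depend on $\nu$. A linear inequality between the forms $R_\nu$ therefore gives the same
inequality between immanants. It is enough to know it for $F\in S^pU$, where $U\subset V$ is a subspace of dimension at most $p$.

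\section{A tensor inequality for covariant representations} \label{sec:tensor}

Let $w\in V^{\otimes m}\otimes{\cal H}$, where ${\cal H}$ is an auxiliary Hilbert space on which $\gl(V)$ acts trivially,
and let $F\in S^pV$. For a set $I$ of $j\leq p$ positions in $V^{\otimes m}$, let $C_I$ contract these positions of $w$ with $j$ positions of
$\overline F$. Define
\begin{equation}
t_j(w,F)=\sum_{|I|=j}\|C_I(w\otimes\overline F)\|^2\geq 0,\qquad
\Phi_z(w,F)=\sum_{j=0}^p\frac{[p]_j}{(z)_j}\,t_j(w,F), \label{Phi}
\end{equation}
for real $z\neq 0,-1,\ldots,1-p$. Here $t_0=\|w\|^2\|F\|^2$, and $\Phi_z$ is nonincreasing for $z>0$.
These quantities do not change when $V$ is enlarged.

For a unit vector $u$, let $N_u\in\gl(V)$ be the orthogonal projection on $u$. On tensors it counts the factors equal to $u$;
it is the last Cartan generator for a Gel'fand-Zetlin basis adapted to $u^\perp\subset V$.
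From the definition and the Chu-Vandermonde sum,
\begin{equation}
t_j(w,u^{\otimes p})=\Big\langle w,\binom{N_u}{j}w\Big\rangle,\qquad
\Phi_z(w,u^{\otimes p})=\Big\langle w,\frac{(z+N_u)_p}{(z)_p}\,w\Big\rangle . \label{coherent}
\end{equation}
A Hermitian form on $S^pU$ is determined by its values on the vectors $u^{\otimes p}$ with $u\in U$, $\|u\|=1$.
We refer to this fact as {\em polarization}.

From now on $F\in S^pU$ for a subspace $U\subset V$ of dimension $d$. The algebra $\gl(U)$ acts by zero on $U^\perp$,
and in this section types refer to $\gl(U)$. For $u\in U$ the operator $N_u$ preserves types. By polarization,
$t_j(w,F)$ is therefore the sum of its values on the isotypic components of $w$.
On each component, the two series~(\ref{Pieri}) give two expansions of $\Phi_z$.

\begin{prop} \label{P-exp}
Let $w$ be of type $\kappa$, and let $(w\otimes F)_\nu$ be the component of type $\nu$ of $w\otimes F$. Then
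\begin{equation}
\Phi_z(w,F)=\sum_\nu\frac{\prod_{b\in\nu/\kappa}(z+c(b))}{(z)_p}\,\|(w\otimes F)_\nu\|^2 . \label{exp1}
\end{equation}
Moreover, put $y_j=d-1+j-\kappa'_j\geq 0$ for $1\leq j\leq\kappa_1$. There are numbers $\alpha_J\geq0$, independent of $z$ and
indexed by the subsets $J\subset\{1,\ldots,\kappa_1\}$ with $|J|\leq p$, such that $\sum_J\alpha_J=\|w\|^2\|F\|^2$ and
\begin{equation}
\Phi_z(w,F)=\sum_J\alpha_J\,\varphi_J(z),\qquad
\varphi_J(z)=\frac{\prod_{j\in J}(z+p+y_j)}{(z)_{|J|}} . \label{exp2}
\end{equation}
\end{prop}

\begin{proof}
Tensor the module containing $w$, numbered $0$, with $p$ copies of $U$ or with $p$ copies of $\overline U$, numbered $1,\ldots,p$.
Let $X_i=\Omega_{0i}+\Omega_{1i}+\cdots+\Omega_{i-1,i}$ be the operator $\Omega$ for the coupling of the $i$th copy to everything before it.
These operators commute, and their eigenvalues are given by~(\ref{Omega}).
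On a vector which is symmetric in the copies $1,\ldots,i$, the operator $X_i$ acts as $\Omega_{0i}+i-1$, and the
result is symmetric in the copies $1,\ldots,i-1$. This replacement can therefore be made successively for $i=p,p-1,\ldots,1$.

The partial expectation of $\Omega_{0i}$ is $N_u$ in the vector $u$, and $-N_u$ in the vector $\overline u$.
Hence the two expressions
\[
\Big\langle w\otimes F,\prod_{i=1}^p(z+X_i)\,w\otimes F\Big\rangle,\qquad
\Big\langle w\otimes \overline F,\prod_{i=1}^p(z+p-1-X_i)\,w\otimes\overline F\Big\rangle
\]
both equal $\langle w,(z+N_u)_p\,w\rangle$ when $F=u^{\otimes p}$. By~(\ref{coherent}) and polarization, both equal
$(z)_p\Phi_z(w,F)$ for all $F\in S^pU$.

The first operator acts on vectors of type $\nu$ as $\prod_{b\in\nu/\kappa}(z+c(b))$, which gives~(\ref{exp1}).
The second acts on vectors of type $\tau$ as the product of $z+p-1+d+c(b)$ over the $p$ removed boxes.
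The bottom box of a column $j\in J$ contributes $z+p+y_j$. The other boxes contribute
$(z+p-1)(z+p-2)\cdots(z+|J|)=(z)_p/(z)_{|J|}$. Thus~(\ref{exp2}) holds with $\alpha_J$ the squared norm of the component of
$w\otimes\overline F$ of type $\tau$, and $\alpha_J=0$ if $J$ does not occur.
\end{proof}

Comparing the coefficients of $1/z$ at infinity in~(\ref{Phi}) and~(\ref{exp2}), one finds
\begin{equation}
t_1=\sum_J\alpha_J\theta_J,\qquad \theta_J=\frac1p\Big(\sum_{j\in J}(p+y_j)-\binom{|J|}{2}\Big). \label{t1}
\end{equation}
If $\kappa_1=p$ and $J_*=\{1,\ldots,p\}$, the residues at $z=1-p$ give
\begin{equation}
t_p=\alpha_{J_*}\psi,\qquad \psi=\frac{1}{p!}\prod_{j=1}^p(y_j+1). \label{tp}
\end{equation}
We also note that
\begin{equation}
\varphi_J(h)\geq\frac ph\,\theta_J\qquad(h>0). \label{lower}
\end{equation}
Indeed, write $J=\{j_1,\ldots,j_k\}$ and $x_i=p+y_{j_i}-i+1\geq1$. Then $p\theta_J=\sum_i x_i$ and
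$\varphi_J(h)=\prod_{i=1}^k(1+\frac{x_i}{h+i-1})$. The product of the first $i-1$ factors is at least $(h+i-1)/h$, so the $i$th factor
increases it by at least $x_i/h$.

Next we consider the odd case $z=-p$. Exterior powers are identified isometrically with spaces of antisymmetric tensors. Let
\begin{equation}
w\in\Lambda^{a_1}V\otimes\cdots\otimes\Lambda^{a_p}V\otimes{\cal H},\qquad a_i\geq 0. \label{W}
\end{equation}
Let $\varepsilon_i(u)$ be exterior multiplication by $u$ in the $i$th factor of $(\Lambda V)^{\otimes p}\otimes{\cal H}$.
Let $B_F$ be the operator, linear in $F\in S^pV$, with $B_{u^{\otimes p}}=\varepsilon_1(u)\cdots\varepsilon_p(u)$.
For a unit vector $u$ the operators $n_i=\varepsilon_i(u)\varepsilon_i(u)^*$ are commuting projections with sum $N_u$,
and $\varepsilon_i(u)^*\varepsilon_i(u)=1-n_i$. Now $\prod_i(1-n_i)=(N_u-p)_p/(-p)_p$, since both sides project on the kernel of $N_u$.
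Similarly $\prod_i n_i=\binom{N_u}{p}$. By~(\ref{coherent}) and polarization,
\begin{equation}
\|B_Fw\|^2=\Phi_{-p}(w,F),\qquad \|B_F^*w\|^2=t_p(w,F). \label{B}
\end{equation}

The numbers $\alpha_J$ are not arbitrary, because $w\otimes\overline F$ is a product vector. We need one consequence of this.

\begin{prop} \label{P-Schmidt}
Let $d=p\geq2$, and let $w$ in~(\ref{W}) be of type $\kappa$ with $\kappa_1=p$. Then
\begin{equation}
t_p(w,F)\leq\beta\,t_1(w,F),\qquad \beta=\prod_{j=1}^{p-1}\frac{p-j+\kappa'_j-1}{p-j}. \label{Schmidt}
\end{equation}
\end{prop}

\begin{proof}
First let $G\in S^{p-1}U$ be a unit vector, and consider $B_G$ on $p-1$ exterior factors. All types occurring there have at most
$p-1$ columns. By the Pieri rule, $B_G$ therefore maps a vector $\eta$ of type $\tau$ to a vector of type $(p-1,\tau)$.
Apply~(\ref{B}) and~(\ref{exp1}) with $p-1$ in place of $p$ and $z=1-p$. Every $\nu$ other than $(p-1,\tau)$ contains
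the box in row~1 and column~$p$, and so has coefficient zero. Hence
\[
\|B_G\eta\|^2\leq\prod_{j=1}^{p-1}\frac{p-j+\tau'_j}{p-j}\,\|\eta\|^2 .
\]
Different types are mapped to different types. It follows that $\|B_G^*\zeta\|^2\leq\beta\|\zeta\|^2$ whenever all types occurring in $\zeta$
have their diagram inside $\kappa$.

Write the Schmidt decomposition $F=\sum_k\sqrt{r_k}\,u_k\otimes G_k$. It has at most $p$ terms, with orthonormal $u_k\in U$ and
orthonormal $G_k\in S^{p-1}U$. By the definition of $t_1$,
\[
t_1=\sum_k r_k\langle w,N_{u_k}w\rangle=\sum_{i=1}^p\sum_k r_k\|\varepsilon_i(u_k)^*w\|^2 .
\]
For each $i$ we have $B_F^*w=\sum_k\sqrt{r_k}\,B_{G_k}^*\varepsilon_i(u_k)^*w$, where $B_{G_k}^*$ acts on the exterior factors other than the
$i$th. The types of $w$ with respect to these $p-1$ factors are obtained from $\kappa$ by removing a vertical strip, and
$\varepsilon_i(u_k)^*$ does not change them. The Cauchy-Schwarz inequality gives
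\[
t_p=\|B_F^*w\|^2\leq p\,\beta\sum_k r_k\|\varepsilon_i(u_k)^*w\|^2 .
\]
Summing over $i$ yields~(\ref{Schmidt}).
\end{proof}

Let us put
\begin{equation}
h_1=h_2=\infty,\qquad h_3=14,\qquad h_4=h_5=9,\qquad h_p=6\quad(p\geq6). \label{hp}
\end{equation}
Our first main result compares the superdimensions $-p$ and $h$.

\begin{theo} \label{T-tensor}
Let $w$ be as in~(\ref{W}), with at most $q$ of the $a_i$ nonzero, where $1\leq q\leq p$. Let $F\in S^pU$ and let $h$ be a positive integer. Then
\begin{equation}
\|B_Fw\|^2\leq\Phi_h(w,F) \label{main}
\end{equation}
in each of the following cases:
\begin{itemize}
\item[I.] $\dim U\leq p$ and $h\leq h_p$;
\item[II.] $\dim U\leq p$ and $2p(2p-1)\geq 3q(q+2h-1)$;
\item[III.] $U=V$ has dimension $10$, $p\geq6$, $7\leq h\leq 9$, and $w$ is of type $(p^h)$.
\end{itemize}
If $\dim U\leq p\leq2$, then moreover $\|B_Fw\|\leq\|w\|\,\|F\|$.
\end{theo}

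\begin{proof}
If $\dim U\leq p$, enlarge $U$ and $V$ so that $d=p$. We may assume that $w$ is of a single type $\kappa$; then $\kappa_1\leq q$.
We have $y_j\leq j+e$, where $e=p-2$. In case~III we keep $U=V$ instead, and take $q=p$ and $e=2$, since there $y_j=9+j-h$.

By~(\ref{B}) and~(\ref{exp2}) we must compare $\varphi_J(h)$ with
\[
\varphi_J(-p)=(-1)^k\,\frac{\prod_{j\in J}y_j}{[p]_k},\qquad k=|J| .
\]
For $k=0$ both are~$1$, and for odd $k$ we have $\varphi_J(-p)\leq0$. If $p=k=2$, then $\varphi_J(-2)=y_1y_2/2\leq1$.
This proves the last assertion, and with it~(\ref{main}) for $p\leq 2$.

Let $p\geq3$ and let $k\geq2$ be even. The ratio $(h+p+y)/y$ decreases in $y$, and the $i$th largest $y_j$ with $j\in J$ is at most
$q+e+1-i$. Therefore
\begin{equation}
\varphi_J(h)\geq g_k\,\varphi_J(-p),\qquad
g_k=\frac{(h+p+q+e+1-k)_k}{(h)_k}\,\prod_{i=1}^k\frac{p+1-i}{q+e+1-i}. \label{gk}
\end{equation}
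So~(\ref{main}) holds if $g_k\geq1$ for all even $k\leq q$. Since $\log(1+a/x)$ is convex in $x>0$ for $a>0$, the first factor satisfies
\begin{equation}
\frac{(h+p+q+e+1-k)_k}{(h)_k}\geq\Big(1+\frac{2(p+e+1)}{2h+q-1}\Big)^k . \label{Jensen}
\end{equation}

{\em Case III.} The base in~(\ref{Jensen}) is at least $1+\frac{2p+6}{p+17}\geq\frac{41}{23}>\frac74$. The reciprocal of the product
in~(\ref{gk}) is the product of $1+2/l$ for $l=p-k+1,\ldots,p$. The geometric mean of these numbers is at most the one for $l=1,\ldots,p$.
This is at most the one for $l=1,\ldots,6$, which is $28^{1/6}<\frac74$. Hence $g_k\geq1$.

{\em Case II.} Put $x=q/p\leq1$. By hypothesis the base in~(\ref{Jensen}) is at least $1+3x\geq4^x$. On the other hand,
\begin{align*}
\frac1k\sum_{i=1}^k\log\frac{p+q-1-i}{p+1-i}&\leq\frac1k\int_0^k\log\Big(1+\frac q{p-t}\Big)dt
\leq\frac1q\int_0^q\log\Big(1+\frac q{p-t}\Big)dt\\
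&=\frac{(1+x)\log(1+x)+(1-x)\log(1-x)}{x}=\sum_{l\geq1}\frac{x^{2l-1}}{l(2l-1)}\leq x\log4 .
\end{align*}
Again $g_k\geq1$.

{\em Case I.} We may take $q=p$ and, as $\Phi_h$ is nonincreasing, $h=h_p$. Then
\begin{equation}
g_k=\prod_{i=1}^k\frac{(3p+h-1-i)(p+1-i)}{(2p-1-i)(h+i-1)}, \label{gk2}
\end{equation}
and we use this formula for odd $k$ too. For $p=3$ we get $g_2=1$. For $p=5$ we get $g_2=11/6$ and $g_4=19/18$.
These two cases are thus settled.

Let $p\geq6$, so $h=6$. The last of the numbers~(\ref{gk2}) is
\[
\gamma_p=\binom{3p+4}{p}\bigg/\bigg(\binom{2p-2}{p}\binom{p+5}{5}\bigg).
\]
For $p=6,\ldots,11$ its values, rounded down, are $0.769$, $0.766$, $0.804$, $0.880$, $0.997$, $1.165$. Furthermore
\[
\frac{\gamma_{p+1}}{\gamma_p}=\frac{3(3p+5)(3p+7)}{4(2p-1)(2p+5)}\cdot\Big(\frac{p-1}{p}\cdot\frac{p+2}{p+3}\cdot\frac{p+1}{p+6}\Big).
\]
The first factor exceeds $27/16$. The bracket is increasing, and exceeds $16/27$ at $p=11$.
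So $\gamma_p>3/4$ for $p\geq6$, and $\gamma_p>1$ for $p\geq11$.

In the $i$th factor of~(\ref{gk2}), numerator minus denominator is $2i^2-6pi$ plus a constant, which decreases for $i\leq p$.
Hence the sequence $g_k$ is unimodal. Since
\[
g_1=\frac{p(3p+4)}{12(p-1)}>2,\qquad g_{p-1}=\frac{(p-1)(p+5)}{2p+5}\,\gamma_p>2,
\]
we conclude that $g_k>2$ for $1\leq k\leq p-1$. This settles all $p\geq6$ except $p=6,8,10$.

It remains to treat $(p,h)=(4,9)$, $(6,6)$, $(8,6)$ and $(10,6)$. We claim that
\begin{equation}
\varphi_J(h)-\varphi_J(-p)\geq\rho\,\theta_J\qquad(J\neq J_*), \label{surplus}
\end{equation}
with $\rho=2/7$ for $p=4$ and $\rho=1/2$ for $p=6,8,10$. For $J=\emptyset$ both sides vanish.
For odd $|J|$ the claim follows from~(\ref{lower}). For even $|J|$ and $p\geq6$ it follows from~(\ref{lower}) and $g_k>2$.
For $p=4$ and $|J|=2$ it reads
\[
\frac{(13+y)(13+y')}{90}-\frac{yy'}{12}\geq\frac{y+y'+7}{14}\qquad(0\leq y\leq5,\quad 0\leq y'\leq6).
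\]
Both sides are affine in each variable, and the inequality holds at the four corners. The closest corner is $(5,6)$, where it says
$13/10\geq9/7$.

Thus we are done unless $\kappa_1=p$ and $\Delta=\varphi_{J_*}(-p)-\varphi_{J_*}(h)>0$. Assume this, and consider the partition
$\delta$ with parts $\delta_j=\kappa'_j-1$. Then $y_j=j+p-2-\delta_j$ and $\theta_{J_*}\leq2p-1$.
By~(\ref{surplus}), (\ref{t1}), (\ref{tp}) and Proposition~\ref{P-Schmidt},
\[
\Phi_h-\Phi_{-p}\geq\rho\,(t_1-\alpha_{J_*}\theta_{J_*})-\alpha_{J_*}\Delta
\geq\alpha_{J_*}\Big(\rho\Big(\frac\psi\beta-2p+1\Big)-\Delta\Big).
\]
It therefore suffices to show that
\begin{equation}
\rho\Big(\frac\psi\beta-2p+1\Big)\geq\Delta . \label{last}
\end{equation}
The ratio $\varphi_{J_*}(h)/\varphi_{J_*}(-p)$ increases with each $\delta_j$. Rounded down, it has the following values:
\[
\begin{array}{c|cccc}
(p,h)&(4,9)&(6,6)&(8,6)&(10,6)\\ \hline
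\delta=(2)&1.37&1.13&1.01&1.18\\
\delta=(1,1,1)&1.08&1.13&1.04&1.21
\end{array}
\]
So $\Delta>0$ forces $\delta=(1^a)$ with $a\in\{0,1,2\}$. Writing $M=\binom{2p-2}{p}$, we then have
\begin{align*}
&\varphi_{J_*}(-p)=M\,\frac{p-2}{p-2+a},\qquad
\varphi_{J_*}(h)=\frac{(2p+h-1)_p}{(h)_p}\cdot\frac{2p+h-2}{2p+h-2+a},\\
&\frac\psi\beta=M\,\frac{(2p-1)(p-a)}{p\,(p-1+a)} .
\end{align*}
For $p=4$ and $a=0,1,2$, the left hand side of~(\ref{last}) equals $8$, $29/8$, $1$, whereas $\Delta$ is less than $7.2$, $2.7$, $0.6$
respectively. For $p=6,8,10$ we have $\psi/\beta\geq M$ and $2p-1\leq M/2$, so the left hand side is at least $M/4$.
Also $\Delta\leq M/4$, because $\gamma_p>3/4$. This proves~(\ref{last}) and completes the proof.
\end{proof}

\section{Permanental dominance of immanants} \label{sec:PD}

Let $\lambda$ be a partition of $n$ with $h+1\geq2$ parts. Choose any part $p$ of $\lambda$, and let $\mu$ be the partition of $m=n-p$
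obtained by deleting it. Thus $\mu$ has $h$ parts, and $\lambda$ arises from $\mu$ by adding one box to each of the first $p$ columns.
In this section types refer to $\gl(V)$.

Let $w\in V^{\otimes m}$ be of type $\mu$. Taking $U=V$ in~(\ref{exp1}), and using~(\ref{sdim}) and~(\ref{R}), we obtain
\begin{equation}
\Phi_h(w,F)=\sum_\nu b_\nu R_\nu(w,F),\qquad b_\nu=\frac{\dim_h\nu}{\dim_h\mu\,\dim_h(p)} . \label{even}
\end{equation}
The sum runs over the partitions $\nu$ with at most $h$ parts such that $\nu/\mu$ is a horizontal strip with $p$ boxes.
By the Pieri rule for $\gl(h)$, the $b_\nu$ are positive and add up to~$1$.

For fixed $F$, the forms $R_\nu$ and $\Phi_h$ are given by operators on $V^{\otimes m}$ which commute with $S_m$.
By Schur-Weyl duality, an inequality between them holds for all $w$ of type $\mu$ once it holds on one copy of $V_\mu$.
We choose the copy
\begin{equation}
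V_\mu\subset\Lambda^{\mu'_1}V\otimes\cdots\otimes\Lambda^{\mu'_p}V\otimes{\cal H},\qquad
{\cal H}=\bigotimes_{j>p}\Lambda^{\mu'_j}V, \label{copy}
\end{equation}
generated by the product of the highest weight vectors of all the columns. Here $\gl(V)$ acts on every column,
whereas $B_F$ acts on the first $p$ columns only.

\begin{prop} \label{P-odd}
For $w$ in the copy~(\ref{copy}) and $F\in S^pV$, one has $R_\lambda(w,F)=\|B_Fw\|^2$.
\end{prop}

\begin{proof}
We may enlarge $V$ so that $\dim V>h$. The map $w\otimes F\mapsto B_Fw$ is a homomorphism of $\gl(V)$ modules from
$V_\mu\otimes S^pV$ to $\bigotimes_j\Lambda^{\lambda'_j}V$. A summand $V_\nu$ of the first module arises by adding one box to
each of $p$ columns of $\mu$. Hence $\nu'\leq\lambda'$ in the dominance order, that is $\nu\geq\lambda$. Every summand of the
second module has $\nu\leq\lambda$. The map therefore vanishes on all summands except $V_\lambda$, and by Schur's lemma
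$\|B_Fw\|^2$ is a constant multiple of $R_\lambda(w,F)$. Take $F=u^{\otimes p}$ with $\|u\|=1$, and $0\neq w\in(u^\perp)^{\otimes m}$.
Then $\|B_Fw\|=\|w\|$, so the constant is~$1$ by Proposition~\ref{P-average}(b).
\end{proof}

Let $\Phi'_h$ be the form~(\ref{Phi}) in which ${\cal H}$ from~(\ref{copy}) is regarded as the auxiliary space, so that only positions in
the first $p$ columns are contracted. It is obtained from $\Phi_h$ by omitting nonnegative terms.
Whenever Theorem~\ref{T-tensor} applies, we therefore have
\begin{equation}
R_\lambda(w,F)=\|B_Fw\|^2\leq\Phi'_h(w,F)\leq\Phi_h(w,F)=\sum_\nu b_\nu R_\nu(w,F). \label{chain}
\end{equation}
Averaging this inequality leads to the following:

\begin{prop} \label{P-reduce}
Let $A$ be positive semidefinite. Then
\begin{equation}
\db_\lambda(A)\leq\sum_\nu\frac{\dim_h\nu}{\dim_h\mu\,\dim_h(p)}\;\db_\nu(A), \label{reduce}
\end{equation}
with $\nu$ as in~(\ref{even}), provided that one of the following conditions holds:
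\begin{itemize}
\item[I.] $h\leq h_p$;
\item[II.] $p=\lambda_1$ and $2\lambda_1(2\lambda_1-1)\geq3\lambda_2(\lambda_2+2h-1)$;
\item[III.] $\rank A\leq10$, $h\leq9$, and $p$ is the smallest part of $\lambda$.
\end{itemize}
Furthermore, if $p\leq2$ and~(\ref{PD}) holds for $\mu$, then~(\ref{PD}) holds for $\lambda$.
\end{prop}

\begin{proof}
Each $F_\sigma$ in Proposition~\ref{P-average} lies in $S^pU$, where $U$ is spanned by $p$ vectors. So cases I and II follow
from~(\ref{chain}), (\ref{average}) and the corresponding cases of Theorem~\ref{T-tensor}, with $q=\lambda_2$ in case~II.

In case III we may assume that $p\geq6$ and $h\geq7$, since otherwise case~I applies. Take $U=V$ of dimension~$10$.
The first $p$ columns of $\mu$ all have height $h$. So the highest weight vector of~(\ref{copy}) lies in the submodule $V_{(p^h)}\otimes{\cal H}$,
and hence so does all of $V_\mu$. Case~III of Theorem~\ref{T-tensor} now gives~(\ref{chain}), and~(\ref{reduce}) follows as before.

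If $p\leq2$, then $R_\lambda(w_\sigma,F_\sigma)\leq\|w_\sigma\|^2\|F_\sigma\|^2$ by Theorem~\ref{T-tensor}.
By~(\ref{average}) and~(\ref{gram}),
\[
\db_\lambda(A)\leq\binom np^{-1}\sum_{|S|=p}\db_\mu(A[S^c])\,\per A[S].
\]
The last assertion now follows from Theorem~\ref{T-Lieb}.
\end{proof}

Each application of~(\ref{reduce}) lowers the number of rows, and the immanant with one row is the permanent.
This gives our second main result.

\begin{theo} \label{T-main}
Let $\lambda$ be a partition of $n$ having $L$ parts greater than~$2$, and let $A$ be a positive semidefinite Hermitian $n\times n$ matrix.
Then $\db_\lambda(A)\leq\per A$ in each of the following cases:
\begin{itemize}
\item[\rm (a)] $n\leq43$;
\item[\rm (b)] $\rank A\leq10$;
\item[\rm (c)] $L\leq7$;
\item[\rm (d)] $2\lambda_1(2\lambda_1-1)\geq3\lambda_2(\lambda_2+2L-3)$, which holds in particular if $\lambda_1\geq6L-7$.
\end{itemize}
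\end{theo}

\begin{proof}
In each case we use induction on the number $\ell=h+1$ of parts, the case $\ell=1$ being an equality.

(a) Let $p$ be the smallest part, so that $p\ell\leq43$. Then $\ell\leq14$ for $p=3$, $\ell\leq10$ for $p=4,5$, and $\ell\leq7$ for $p\geq6$.
Hence always $h\leq h_p$, and Proposition~\ref{P-reduce}.I applies.

(b) If $\ell>10$ the immanant vanishes. Otherwise Proposition~\ref{P-reduce}.III applies.

(c), (d) By the last assertion of Proposition~\ref{P-reduce}, the parts equal to $1$ or $2$ can be deleted one at a time.
This settles $L\leq1$. For $L\geq2$ it leaves $\lambda_1$ and $\lambda_2$ unchanged, so it suffices to prove (c) and (d) with $L$ replaced by $\ell$.
If $\ell\leq7$, then $h\leq h_p$ for every $p$, and Proposition~\ref{P-reduce}.I applies. Under condition~(d) we use
Proposition~\ref{P-reduce}.II. Every $\nu$ in~(\ref{reduce}) then has $\nu_1\geq\lambda_1$, $\nu_2\leq\lambda_2$ and fewer parts than
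$\lambda$, so it satisfies~(d) again. The last claim in~(d) follows from $\lambda_2\leq\lambda_1$.
\end{proof}

The coefficients in~(\ref{reduce}) only require the dimension formula for $\gl(h)$. As an example, consider the three partitions of order
14 and 15 that were left open in~\cite{Pate99} and settled in~\cite{Li}. Deleting a row of length~3, we find
\begin{align}
\db_{(4,4,3,3)}&\leq\frac45\,\db_{(7,4,3)}+\frac15\,\db_{(6,4,4)},\\
\db_{(5,4,3,3)}&\leq\frac1{80}\Big(35\,\db_{(8,4,3)}+27\,\db_{(7,5,3)}+10\,\db_{(7,4,4)}+8\,\db_{(6,5,4)}\Big),\\
\db_{(3,3,3,3,3)}&\leq\db_{(6,3,3,3)} .
\end{align}
For any rectangle the right hand side of~(\ref{reduce}) has a single term:
\begin{equation}
\db_{(p^{h+1})}(A)\leq\db_{(2p,p^{h-1})}(A)\qquad\hbox{if }\ h\leq h_p\ \hbox{ or }\ p\geq6h-1 .
\end{equation}

Two further examples show the limits of Theorem~\ref{T-tensor}. In both, all $a_i$ equal~$1$ and $w=F$ is a unit vector.
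If $p=2$ and $F$ is proportional to $x_1^2+\cdots+x_d^2$, then $(t_0,t_1,t_2)=(1,2/d,1)$. So~(\ref{main}) fails for $h\geq2$ and large $d$,
and a bound on the dimension is necessary.
If $p=d=4$ and $F$ is proportional to $(x_1^2+\cdots+x_4^2)^2$, then $(t_0,\ldots,t_4)=(1,1,\frac53,1,1)$, and
\begin{equation}
\Phi_{10}=1.601\ldots<\Phi_{-4}=\frac53<\Phi_9=1.692\ldots .
\end{equation}
Hence the value $h_4=9$ cannot be improved. To reach $\lambda=(4^{11})$, of order~44, along these lines, one would have to use
more about $F_\sigma$ than the dimension of its support, or to exploit the average in~(\ref{average}).

\end{document}
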